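\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\usepackage[margin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title{Real tropicalization of semialgebraic maps}
\author{Claude}
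\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P10, secondary 14T20, 14G22, 32B25}

\begin{abstract}
Let $K$ be a real closed field with a nontrivial compatible non-archimedean
absolute value, and let $\varphi\colon S\to N$ be a continuous semialgebraic
map between closed and bounded sets over $K$. We show that $\varphi$ has a
real tropicalization which reproduces the piecewise linear type of $N$ and of
all fibers at once, as well as the homotopy type of $S$ and the higher direct
images. After a modification of $N$, the map itself and its tropicalization
have a common linear model. The modification is necessary: we give a map
between semialgebraic surfaces that is not topologically equivalent to any
tropical map.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a real closed field, equipped with a nontrivial non-archimedean
absolute value that is compatible with the order, and put
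$\tau(a)=\sgn(a)\,|a|$. A finite family of polynomials $\sF=(f_1,\dots,f_r)$
defines a map
\[
K^n\to\R^r,\qquad x\mapsto(\tau f_1(x),\dots,\tau f_r(x)).
\]
After extending scalars, the image of a semialgebraic set $S$ is its real
tropicalization $\Trop_\sF(S)$. Jell, Scheiderer and Yu show that the inverse
limit of these sets is the real analytification of $S$, and that
$\Trop_\sF(S)$ is connected when $S$ is semialgebraically connected
\cite{JSY}. In special situations a single tropicalization has the topology of
$S$. This is the content of Viro's patchworking \cite{Vir}, of its extension to
higher codimension by Rau, Renaudineau and Shaw \cite{RRS}, and of the theorem
of Olarte, Rinc\'on and Smith on linear spaces \cite{ORS}.

In this paper we ask how much of the topology of a \emph{map} survives real
tropicalization. Let $\varphi\colon S\to N$ be a continuous semialgebraic map
between closed and bounded sets. Replacing $S$ by the graph, we regard
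$\varphi$ as a coordinate projection. Families $\sG\subset\sF$ of polynomials
on $N$ and on $S$ then give a projection
\[
\varphi^{\trop}\colon\Trop_\sF(S)\to\Trop_\sG(N).
\]
We make no assumption on the singularities of $S$, $N$ or $\varphi$, and we
prove the following.
\begin{enumerate}
\item One can choose $\sF$ and $\sG$ so that the target and every fiber of
$\varphi^{\trop}$ have the correct piecewise linear type, and the source has
the correct homotopy type (Theorem~\ref{thm:fibers}).
\item After a modification of $N$, one can choose them so that $\varphi$ and
$\varphi^{\trop}$ are equivalent to the same linear map of polyhedra
(Theorem~\ref{thm:modification}).
\item Without a modification this is impossible in general, even up to
topological equivalence and even for surfaces (Theorem~\ref{thm:example}).
\end{enumerate}
In (1) and (2) the families can be made to contain any given polynomials. Two
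questions are left open. We do not know whether the source in (1) can also be
given the correct homeomorphism type, and we obtain no useful bound on the
number or the degrees of the polynomials.

We now say where the ideas come from. Faithful tropicalizations of skeleta of
Berkovich spaces are constructed in \cite{BPR,GRW}. Our induction eliminates
one variable at a time, as in the triangulation of semialgebraic sets by Thom's
lemma \cite[Ch.~9]{BCR} and in the work of Hrushovski and Loeser \cite{HL}. It
uses the virtual roots of Gonzalez-Vega, Lombardi and Mah\'e \cite{GLM} and
the substitution from Nagata's proof of Noether normalization. The principle
that a map improves after blowing up its target is due to Sabbah \cite{Sab} and
Teissier \cite{Tei}. Teissier triangulates subanalytic maps after local
blow-ups of the target, and this is the closest precedent we know for the
non-tropical half of (2); see also Shiota \cite{Shi}. The example in (3) is
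modeled on the topological moduli of polynomial maps found by Thom \cite{Tho}
and Nakai \cite{Nak}.

In \S\ref{sec:background} we fix notation. In \S\ref{sec:lines} we tropicalize
families of intervals, and parametrize the result by arc length. In
\S\ref{sec:towers} we iterate this step. The two positive theorems are proved
in \S\ref{sec:main}, and the example is given in \S\ref{sec:example}.

\section{Background}\label{sec:background}

The map $\tau\colon K\to\R$ is multiplicative and nondecreasing, and nonzero
integers have absolute value $1$. By an \emph{extension} of $K$ we mean a real
closed field containing $K$, with a compatible absolute value extending that of
$K$. An extension $M$ is \emph{full} if $\tau(M)=\R$. Full extensions exist. We
call a semialgebraic set \emph{compact} if it is closed and bounded.

We write $S^\an$ for the real analytification of a semialgebraic set $S$. A
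finite family $\sF$ of continuous semialgebraic functions on $S$ defines a
continuous map $\trop_\sF\colon S^\an\to\R^\sF$, whose image is
$\Trop_\sF(S)$. A subset of $\R^r$ is \emph{piecewise monomial} if it is
definable, with parameters, in $(\R,\cdot,<)$. Equivalently, in each orthant
its logarithm is a boolean combination of half-spaces with rational slopes.
Such sets are semialgebraic. We use the following results of \cite{JSY}.

\begin{itemize}
\item[(A)] If $S$ is compact, then $S^\an$ is a compact Hausdorff space. If $S$
is semialgebraically connected, then $S^\an$ is connected
\cite[Prop.~4.2, Thm.~4.4]{JSY}.
\item[(B)] For every full extension $M$ one has
$\Trop_\sF(S)=\tau\sF(S(M))$, and this set is piecewise monomial. This is
\cite[Thm.~6.9]{JSY} applied to the graph of $\sF$; see also \cite{Ale,AGS}.
\item[(C)] The space $S^\an$ is the inverse limit of the $\Trop_\sF(S)$ over
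all finite families of polynomials \cite[Thm.~6.14]{JSY}.
\item[(D)] The fiber of $(S\times K)^\an\to S^\an$ over a point $x$ is the
analytification of the line over the real closure of the residue field of $x$
\cite[Lemma~3.21]{JSY}.
\end{itemize}

A \emph{sign cell} of $\sF$ in a set $B$ is a subset obtained by prescribing
the sign of each member of $\sF$. If $S\subset B$ is a union of sign cells,
then $\Trop_\sF(S)$ is cut out of $\Trop_\sF(B)$ by the same sign conditions,
and $S^\an$ is its full preimage in $B^\an$.

\begin{lem}\label{lem:descent}
Let $B$ be compact and let $M$ be full. Let $\lambda=\Phi\circ\trop_\sE$, where
$\sE$ is a finite family of continuous semialgebraic functions on $B$ and
$\Phi\colon\R^\sE\to\R$ is continuous and semialgebraic. Suppose that
$\lambda(z)$ depends only on $\tau\sF(z)$ for $z\in B(M)$. Then $\lambda$
descends to a continuous semialgebraic function on $\Trop_\sF(B)$.
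\end{lem}

\begin{proof}
By (A) and (B), the image of $(\trop_\sF,\lambda)$ is compact and
semialgebraic, and it equals the image of $B(M)$. So it is the graph of a
function, and a function with compact graph is continuous.
\end{proof}

To compare objects over $K$ with objects over $\R$ we use \emph{semilinear}
sets, by which we mean boolean combinations of affine half-spaces defined
over~$\Q$.

\begin{dfn}
A semialgebraic map over $K$ and a semialgebraic map over $\R$ have a
\emph{common linear model} if there is a $\Q$-linear map $P\to Q$ of compact
semilinear sets such that, up to semialgebraic homeomorphisms of source and
target, the two maps are $P(K)\to Q(K)$ and $P(\R)\to Q(\R)$. Taking the
targets to be points, we get the corresponding notion for sets.
\end{dfn}

If $\R\subset K$ and the first map is defined over $\R$, it follows by Tarski's
principle that the two maps are semialgebraically equivalent over $\R$.

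We call a nonempty compact Hausdorff space \emph{acyclic} if it has the \v Cech
cohomology of a point with coefficients in every abelian group, and trivial
$\check H^1$ with coefficients in every discrete group. A compact polyhedron is
acyclic exactly when it is contractible, and filtered inverse limits of acyclic
spaces are acyclic. A map of compact Hausdorff spaces is \emph{acyclic} if all
its fibers are. By the Vietoris--Begle theorem \cite[\S II.11]{Bre} and its
analogue for principal coverings, such a map induces bijections on all of these
cohomology sets. Hence, if $f$ is acyclic, then $g\circ f$ is acyclic if and
only if $g$ is.

\section{Families of Intervals}\label{sec:lines}

Let $B\subset K^r$ be compact and semialgebraic, let $R>0$ be in $K$, and put
$B^+=B\times[-R,R]$, with coordinates $(z,y)$.

\begin{dfn}
A \emph{chain} over $B$ is a sequence $g_0,\dots,g_e$ in $K[z,y]$ such that for
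every $z\in B$ the polynomial $g_e(z,\cdot)$ is constant, and the derivative of
$g_j(z,\cdot)$ is a nonnegative multiple of $g_{j+1}(z,\cdot)$ for $j<e$. A
\emph{Thom family} over $B$ is a finite union $\sH$ of chains that contains
$y+R$ and $y-R$. It is \emph{regular} if $g(z,\cdot)$ is a nonzero polynomial
for all $g\in\sH$ and $z\in B$.
\end{dfn}

These conditions persist over every extension of $K$. The following is Thom's
lemma.

\begin{lem}\label{lem:thom}
Let $\sH$ be a Thom family, let $L$ be an extension and let $z\in B(L)$. For
each $g\in\sH$ let $J_g\subset L$ be an interval whose elements all have the
same sign. Then
\[
\{y\in L: g(z,y)\in J_g\text{ for all }g\in\sH\}
\]
is an interval, and every $g(z,\cdot)$ is monotone on it.
\end{lem}

\begin{proof}
It suffices to treat one chain. By descending induction, the conditions on
$g_{j+1},\dots,g_e$ define an interval. There $g_{j+1}$ has constant sign, so
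$g_j$ is monotone, and the condition on $g_j$ cuts out a subinterval.
\end{proof}

\subsection{Elimination}

Let $M$ be full and let $z\in B(M)$. The \emph{pattern} of $\sH$ at $z$ is the
finite sequence of sign vectors that $\sH(z,y)$ runs through as $y$ increases
from $-R$ to $R$. We also put
\[
C(z)=\{\tau\sH(z,y): y\in M,\ -R\le y\le R\}\subset\R^\sH.
\]

\begin{dfn}
A finite family $\sG\subset K[z]$ \emph{controls} $\sH$ if, as $z$ ranges over
the points of $B$ in all full extensions, the pattern at $z$ depends only on
the signs of $\sG(z)$, and $C(z)$ depends only on $\tau\sG(z)$.
\end{dfn}

In this case we write $T=\Trop_\sG(B)$ and $T^+=\Trop_{\sG\cup\sH}(B^+)$.
By (B),
\begin{equation}\label{eq:fiber}
\text{the fiber of $T^+\to T$ over $\tau\sG(z)$ is $C(z)$.}
\end{equation}

\begin{lem}\label{lem:function}
Let $\psi$ be a semialgebraic function, not necessarily continuous, on a
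semialgebraic set $A\subset K^r$. There is a finite $\sG\subset K[z]$ such that
$A$ is a union of sign cells of $\sG$, and $\tau\psi(z)$ depends only on
$\tau\sG(z)$ as $z$ ranges over the points of $A$ in all extensions.
\end{lem}

\begin{proof}
Split $A$ into finitely many semialgebraic pieces, on each of which there is a
relation $\sum_{j\le e}a_j\psi^j=0$ with polynomials $a_j$ that have no common
zero on the piece. At a point where $\psi\ne0$, consider the largest term of
this sum, up to sign. It is at most $e$ times some other term, up to sign.
Subdivide according to the sign of $\psi$ and the indices $i\ne j$ of these two
terms. This is a semialgebraic subdivision, and on each piece either $\psi=0$
or $|\psi|^{j-i}=|a_i/a_j|$. Let $\sG$ consist of all the $a_j$ and of
polynomials describing the pieces.
\end{proof}

\begin{prop}\label{prop:control}
Every Thom family is controlled by a finite family of polynomials, which can be
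chosen independently of $B$.
\end{prop}

\begin{proof}
There are finitely many patterns, and each occurs on a semialgebraic subset of
$K^r$. This takes care of the first condition.

Split $K^r$ into semialgebraic pieces on which every $g(z,\cdot)$ is zero or
has constant degree. On each piece, list the roots of the nonzero ones with
multiplicity, as $b_j+c_j\sqrt{-1}$ with semialgebraic functions $b_j,c_j$. If
$a$ is the leading coefficient of $g(z,\cdot)$, then
\[
\tau g(z,y)=\tau(a)\prod_{c_j=0}\tau(y-b_j)\prod_{c_j\ne0}\max(|y-b_j|,|c_j|),
\]
where the products run over the roots of $g$.

We claim that the set of vectors $(\tau(y-b_j))_j$, for $y\in M$, is determined
by the numbers $\tau(b_i-b_j)$. These numbers determine the order of the $b_j$.
Fix $i$ and a side of $b_i$, and consider those $y$ on that side for which
$b_i$ is nearest among the $b_j$. Put $\rho=|y-b_i|$. Then $|y-b_j|\ge\rho$,
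and the ultrametric inequality gives $|y-b_j|=\max(\rho,|b_i-b_j|)$. The sign
of $y-b_j$ is that of $b_i-b_j$ if $b_j\ne b_i$, and is otherwise determined by
the side and by $\rho$. Since $M$ is full, $\rho$ takes all values in
$[0,|b_{i'}-b_i|]$, where $b_{i'}$ is the next of the $b_j$ on the chosen side,
or all values in $[0,\infty)$ if there is none. This proves the claim.

The condition $-R\le y\le R$ is a sign condition on $\sH$. So $C(z)$ is
determined by the values of $\tau$ on the leading coefficients, on the $c_j$
and on the $b_i-b_j$. Now apply Lemma~\ref{lem:function} to these functions.
\end{proof}

\subsection{Arc Length}

The next lemma adapts the virtual roots of \cite{GLM} to chains.

\begin{lem}\label{lem:roots}
Let $\sH$ be a regular Thom family. There are continuous semialgebraic
functions $-R=\zeta_0\le\dots\le\zeta_l=R$ on $B$ whose values at $z$ are
exactly the zeros in $[-R,R]$ of the polynomials $g(z,\cdot)$, $g\in\sH$. The
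position of $\zeta_i(z)$ in the ordered set of these zeros depends only on the
pattern at $z$.
\end{lem}

\begin{proof}
Fix a chain $g_0,\dots,g_e$. By descending induction on $j$ we construct an
ordered list of continuous semialgebraic functions whose values are $\pm R$ and
the zeros of $g_j,\dots,g_e$ in $[-R,R]$. For $j=e$ the list is $(-R,R)$.

Let $a\le b$ be consecutive members of the list for $j+1$. We insert a function
$\xi$ between them. Where $a=b$, put $\xi=a$. Elsewhere $g_{j+1}$ has a
constant sign $\epsilon\ne0$ on $(a,b)$. Then $\epsilon g_j$ is a nonzero
polynomial in $y$ that is nondecreasing on $[a,b]$. So there is a unique
$\xi\in[a,b]$ with $\epsilon g_j<0$ on $[a,\xi)$ and $\epsilon g_j>0$ on
$(\xi,b]$. It is the zero of $g_j$ in $[a,b]$ if there is one, and an endpoint
otherwise.

At a point $z_0$ with $a(z_0)=b(z_0)$, the function $\xi$ is continuous because
$a\le\xi\le b$. At any other point $\epsilon$ is locally constant. If
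$a(z_0)<y<b(z_0)$ and $y\ne\xi(z_0)$, then $g_j(z,y)$ keeps its sign for $z$
near $z_0$, so $\xi(z)$ stays on the same side of $y$. Hence $\xi$ is
continuous.

Finally, merge the lists of all chains and sort them pointwise. Every choice in
the construction can be read off from the pattern, which gives the last
assertion.
\end{proof}

\begin{prop}\label{prop:arc}
Let $\sH$ be a regular Thom family controlled by $\sG$. There are continuous
semialgebraic functions $0=\eta_0\le\dots\le\eta_l$ on $T$ and a semialgebraic
homeomorphism
\[
T^+\ \cong\ \{(w,s)\in T\times\R: 0\le s\le\eta_l(w)\}
\]
over $T$ with the following properties, for $z\in B(M)$ and $w=\tau\sG(z)$.
\begin{itemize}
\item[(a)] $\eta_{i-1}(w)=\eta_i(w)$ if and only if
$\zeta_{i-1}(z)=\zeta_i(z)$.
\item[(b)] The $\sH$-coordinates have the same signs at $\eta_i(w)$ as
$\sH(z,\cdot)$ has at $\zeta_i(z)$, and likewise on the open intervals in
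between.
\end{itemize}
\end{prop}

\begin{proof}
Write $v(y)=\tau\sH(z,y)$, and let $\|\cdot\|_1$ be the $\ell^1$-norm on
$\R^\sH$. Put
\[
\lambda(z,y)=\sum_{i=1}^l
\bigl\|v(\min(y,\zeta_i(z)))-v(\min(y,\zeta_{i-1}(z)))\bigr\|_1 .
\]
Fix $z\in B(M)$. All coordinates of $v$ are monotone on
$[\zeta_{i-1}(z),\zeta_i(z)]$ by Lemma~\ref{lem:thom}. So for $y\le y'$ in this
interval we have
\begin{equation}\label{eq:length}
\lambda(z,y')-\lambda(z,y)=\|v(y')-v(y)\|_1 .
\end{equation}
In particular $\lambda(z,\cdot)$ is nondecreasing on $[-R,R]$, and
$\lambda(z,y)=\lambda(z,y')$ implies $v(y)=v(y')$. Conversely, let $v(y)=v(y')$
with $y\le y'$. Then $y$ and $y'$ lie in the same sign cell. By
Lemma~\ref{lem:thom} the coordinates of $v$ are monotone on $[y,y']$, hence
constant, and so $\lambda(z,y)=\lambda(z,y')$.

By (A) and (B), applied over $M$, the values of $\lambda(z,\cdot)$ fill the
interval $[0,\lambda(z,R)]$. We obtain a bijection $[0,\lambda(z,R)]\to C(z)$,
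which by \eqref{eq:length} is isometric on each of finitely many closed
subintervals covering its domain. Thus $C(z)$ is an arc, and $\lambda(z,y)$ is
the $\ell^1$-length of the subarc from $v(-R)$ to $v(y)$. The endpoint $v(-R)$
is the only point of $C(z)$ at which the coordinate $y+R$ vanishes. So
$\lambda(z,y)$ depends only on the set $C(z)$ and the point $v(y)$, hence only
on the image of $(z,y)$ in $T^+$.

The points of $C(z)$ with a vanishing coordinate are the images of the zeros
$\zeta_i(z)$. Each zero is a sign cell by itself, because its sign cell is both
finite and an interval. So distinct zeros have distinct images, and (a) and (b)
hold for the numbers $\lambda(z,\zeta_i(z))$. By the last assertion of
Lemma~\ref{lem:roots}, these numbers depend only on $C(z)$ and the pattern,
hence only on $w$. We call them $\eta_i(w)$.

By Lemma~\ref{lem:descent}, $\lambda$ is continuous and semialgebraic on $T^+$,
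and so are the $\eta_i$ on $T$. The projection to $T$ together with $\lambda$
is a continuous bijection from the compact set $T^+$ onto the stated region.
\end{proof}

\begin{example}
Let $B$ be a point, $R=1$ and $\sH=(y+1,\,y-1,\,1)$. Omitting the constant
coordinate, $T^+$ is the union of the segments from $(0,-1)$ to $(1,-1)$ and
from $(1,-1)$ to $(1,0)$. The corner is the image of all $y$ that are not
infinitesimally close to an endpoint.
\end{example}

\subsection{Relation with the Analytification}

Without regularity we still have the following.

\begin{prop}\label{prop:acyclic}
If $\sH$ is a Thom family controlled by $\sG$, then the map
$(B^+)^\an\to B^\an\times_TT^+$ is acyclic.
\end{prop}

\begin{proof}
First let $J$ be a nonempty compact interval over an extension $L$. The regular
Thom families over a point for which $J$ is a union of sign cells are cofinal
among finite families of nonzero polynomials in $L[y]$. For each of them the
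tropicalization of $J$ is an arc or a point, by Proposition~\ref{prop:arc}. So
$J^\an$ is acyclic by (C).

Now let $x\in B^\an$. Let $L$ be the real closure of its residue field, and let
$z\in B(L)$ be the corresponding point. By (D), the fiber of $(B^+)^\an$ over
$x$ is $[-R,R]_L^\an$. By (B) and \eqref{eq:fiber}, it maps onto the fiber
$C(z)$ of $T^+$ over $\trop_\sG(x)$. Fix $t\in C(z)$. If $t_g=0$, put
$J_g=\{0\}$. Otherwise let $J_g=[a,b]\subset L$ be any interval with
$0\notin J_g$ and $\tau(a)<t_g<\tau(b)$. By Lemma~\ref{lem:thom} the conditions
$g(z,y)\in J_g$ cut out a compact interval $J\subset[-R,R]_L$. Since $\tau(L)$
is dense in $\R$, the fiber over $(x,t)$ is the filtered intersection of the
spaces $J^\an$. These are nonempty, so the fiber is acyclic.
\end{proof}

\section{Towers}\label{sec:towers}

\begin{dfn}
Let $B_0$ be compact, with a finite family of polynomials $\sF_0$. A
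\emph{tower} over $(B_0,\sF_0)$ is a sequence
\[
B_k=B_{k-1}\times[-R_k,R_k],\qquad \sF_k=\sF_{k-1}\cup\sH_k\qquad(1\le k\le n),
\]
where $\sH_k$ is a Thom family over $B_{k-1}$ controlled by $\sF_{k-1}$. The
tower is \emph{regular} if all $\sH_k$ are.
\end{dfn}

A \emph{linear model} of a pair $(B,\sF)$ consists of a compact semilinear set
$P$, a partition of $P$ into semilinear sets $P_\sigma$ indexed by sign
vectors, and semialgebraic homeomorphisms
\[
\theta\colon P(K)\to B,\qquad\theta'\colon P(\R)\to\Trop_\sF(B),
\]
both of which carry $P_\sigma$ onto the set with sign vector $\sigma$. It
restricts to a linear model of any closed union of sign cells.

\begin{prop}\label{prop:model}
Let $\sH$ be a regular Thom family over $B$ controlled by $\sG$. Every linear
model $P$ of $(B,\sG)$ lifts to a linear model $P^+$ of $(B^+,\sG\cup\sH)$ in
one more variable, compatibly with the projections.
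\end{prop}

\begin{proof}
By Lemma~\ref{lem:roots}, the set $\{\zeta_{i-1}=\zeta_i\}$ is a closed union
of sign cells of $\sG$. It corresponds to a closed semilinear set
$E_i\subset P$. By Proposition~\ref{prop:arc}(a), $\theta'$ carries $E_i(\R)$
onto $\{\eta_{i-1}=\eta_i\}$. Let $\delta_i$ be the minimum of $1$ and the
$\ell^\infty$-distance to $E_i$. This function is continuous, has a semilinear
graph, and vanishes exactly on $E_i$. Put $s_i=\delta_1+\dots+\delta_i$ and
\[
P^+=\{(p,s): p\in P,\ 0\le s\le s_l(p)\}.
\]
For $0\le u\le1$, send the point $(p,(1-u)s_{i-1}(p)+us_i(p))$ of $P^+(K)$ to
\[
\bigl(\theta p,\ (1-u)\zeta_{i-1}(\theta p)+u\zeta_i(\theta p)\bigr).
\]
For each $i$ these two expressions are continuous semialgebraic maps on the
compact set $P(K)\times[0,1]$ with the same fibers. So they induce a
homeomorphism between their images. These homeomorphisms glue to
$P^+(K)\to B^+$. The same formula with $\theta'$ and the $\eta_i$ gives
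$P^+(\R)\to T^+$.

Partition $P^+$ into the graphs of the $s_i$ and the open bands between them,
over each $P_\sigma$. On each part the sign vector is constant, and by
Proposition~\ref{prop:arc}(b) it is the same for both maps.
\end{proof}

A polynomial in $x_1,\dots,x_k$ is \emph{quasi-monic} if its leading
coefficient in $x_k$ is a nonzero constant. Its derivative in $x_k$ is then
zero or quasi-monic. A generic linear substitution makes a given polynomial
quasi-monic, but no linear substitution does so for all members of a general
family. We use Nagata's substitution
\[
x_i\mapsto x_i+x_k^{D^i}\quad(1\le i<k),\qquad x_k\mapsto x_k
\]
instead. It turns a monomial $x^a$ into a monic polynomial in $x_k$ of degree
$a_k+\sum_{i<k}a_iD^i$. For monomials of degree less than $D$ these numbers are
distinct. So \emph{every} nonzero polynomial of degree less than $D$, over any
extension, becomes quasi-monic.

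\begin{prop}\label{prop:tower}
Let $N\subset K^m$ and $S\subset N\times K^n$ be compact, with coordinates
$(c,x)$, and let $\sE\subset K[c,x]$ be finite. After a polynomial change of
the coordinates $x$, there are $R_k$, $\sH_k$ and a finite $\sQ_0\subset K[c]$
with the following properties.
\begin{itemize}
\item[(a)] For every finite $\sG\supset\sQ_0$ they form a tower over $(N,\sG)$,
with $S\subset B_n$ and $\sE\subset\sF_n$.
\item[(b)] For every value of $c$ in an extension, each member of $\sH_k$
becomes zero or quasi-monic in $x_k$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\sQ_n=\sE$, and suppose a finite $\sQ_k\subset K[c,x_1,\dots,x_k]$ is
given. Apply Nagata's substitution in $x_1,\dots,x_k$, with $D$ larger than the
degrees in $\sQ_k$. Choose $R_k$ with $-R_k\le x_k\le R_k$ on $S$. Let $\sH_k$
consist of the members of $\sQ_k\cup\{x_k\pm R_k\}$ and their iterated
derivatives in $x_k$. Let $\sQ_{k-1}$ control $\sH_k$, as in
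Proposition~\ref{prop:control}. The later substitutions involve only
$x_1,\dots,x_{k-1}$, so they preserve all properties obtained at this step.
\end{proof}

\begin{lem}\label{lem:base}
Let $S\subset K^n$ be compact. Every finite family of polynomials is contained
in a finite family $\sF$ such that $(S,\sF)$ has a linear model and
$S^\an\to\Trop_\sF(S)$ is acyclic.
\end{lem}

\begin{proof}
Add polynomials describing $S$, and apply Proposition~\ref{prop:tower} with
$m=0$. After omitting zero polynomials, which does not affect the
tropicalization, we have a regular tower over a point. By
Propositions~\ref{prop:model} and~\ref{prop:acyclic} and induction, both claims
hold for $B_n$. They pass to $S$, which is a closed union of sign cells.
\end{proof}

\section{Tropicalization of Maps}\label{sec:main}

In this section $N\subset K^m$ and $S\subset N\times K^n$ are compact
semialgebraic sets, $\varphi\colon S\to N$ is the projection, and $S_c$ is its
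fiber over $c$. We fix finite families $\sE_N\subset K[c]$ and
$\sE\subset K[c,x]$. We may assume that they contain the coordinates, and that
$S$ is a union of sign cells of $\sE$.

\subsection{Fibers}

\begin{thm}\label{thm:fibers}
There are finite families of polynomials $\sG\supset\sE_N$ in $K[c]$ and
$\sF\supset\sE\cup\sG$ in $K[c,x]$ such that the projection
$\varphi^{\trop}\colon\Trop_\sF(S)\to\Trop_\sG(N)$ has the following
properties.
\begin{enumerate}
\item The sets $N$ and $\Trop_\sG(N)$ have a common linear model.
\item For every full extension $M$ and every $c\in N(M)$, the fiber of
$\varphi^{\trop}$ over $\tau\sG(c)$ is $\Trop_\sF(S_c)$, and it has a common
linear model with $S_c$.
\item The maps
\[
S^\an\ \to\ N^\an\times_{\Trop_\sG(N)}\Trop_\sF(S)\ \to\ \Trop_\sF(S)
\]
are acyclic, and $\Trop_\sF(S)$ is homotopy equivalent to a linear model
of~$S$.
\end{enumerate}
\end{thm}

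By (B), statement (2) describes all fibers of $\varphi^{\trop}$.

\begin{proof}
Take the data of Proposition~\ref{prop:tower}. Choose
$\sG\supset\sQ_0\cup\sE_N$ by applying Lemma~\ref{lem:base} to $N$, and put
$\sF=\sF_n$ and $T_k=\Trop_{\sF_k}(B_k)$. Then (1) holds.

(2) Let $B_{k,c}$ be the fiber of $B_k(M)$ over $c$. By \eqref{eq:fiber} and
induction on $k$, the fiber of $T_k\to T_0$ over $\tau\sG(c)$ is
$\tau\sF_k(B_{k,c})$. Imposing the sign conditions that define $S$ gives the
first assertion. Now substitute $c$ in the $\sH_k$ and omit the members that
become zero. By Proposition~\ref{prop:tower}(b) the remaining members are
quasi-monic, and each remaining chain ends with a nonzero constant. Control is
not affected, since $\sG$ and the omitted members are constant on $B_{n,c}$. So
we have a regular tower over a point, with ground field $M$. By
Proposition~\ref{prop:model} its top has a linear model, which restricts to
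$S_c$.

(3) The map $B_k^\an\to N^\an\times_{T_0}T_k$ is the composite of
$B_k^\an\to B_{k-1}^\an\times_{T_{k-1}}T_k$ with a base change of
$B_{k-1}^\an\to N^\an\times_{T_0}T_{k-1}$. So it is acyclic, by
Proposition~\ref{prop:acyclic} and induction. The projection
$N^\an\times_{T_0}T_n\to T_n$ is a base change of the acyclic map
$N^\an\to T_0$. Restricting over $\Trop_\sF(S)$ gives the first assertion.

Apply Lemma~\ref{lem:base} to $S$ to get a family $\sF'\supset\sF$. Both maps
from $S^\an$ are acyclic, hence so is $\Trop_{\sF'}(S)\to\Trop_\sF(S)$. The
fibers of this map are compact semialgebraic sets, so they are contractible and
locally contractible. A map between compact polyhedra with such fibers is a
homotopy equivalence by Smale's theorem \cite{Sma}. Finally $\Trop_{\sF'}(S)$
has a common linear model with $S$.
\end{proof}

Proper base change and the Vietoris--Begle theorem turn (3) into the following.

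\begin{cor}
For every sheaf $A$ of abelian groups on $\Trop_\sF(S)$ and every $i$,
\[
R^i\varphi^\an_*(\trop_\sF^*A)\ \cong\ \trop_\sG^*(R^i\varphi^{\trop}_*A).
\]
\end{cor}

Taking for $N$ a cube in a space of coefficients, we obtain a universal list of
polynomials.

\begin{cor}
Fix $n$, $d$ and $s$. There is a finite list of polynomials in $x_1,\dots,x_n$
and in the coefficients of $s$ polynomials $f_1,\dots,f_s$ of degree at most
$d$, with the following property. For all values of the coefficients in
$[-1,1]$, the set $\{x\in[-1,1]^n: f_1(x)\ge0,\dots,f_s(x)\ge0\}$ has a common
linear model with its tropicalization by the list.
\end{cor}

\subsection{Modification of the Target}

A \emph{modification} of $N$ is a compact semialgebraic set
$N'\subset N\times K^{m'}$ that is the closure of the graph of a continuous
semialgebraic map defined on a dense open subset of $N$. The projection
$N'\to N$ is surjective, and a modification of $N'$ is again a modification of
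$N$. The ones we use are real oriented blow-ups.

\begin{thm}\label{thm:modification}
There is a modification $N'$ of $N$ with the following property. Put
$S'=S\times_NN'$. Then there are finite families of polynomials
$\sG\supset\sE_N$ on $N'$ and $\sF\supset\sE\cup\sG$ on $S'$ such that
\[
S'\to N'\qquad\text{and}\qquad\Trop_\sF(S')\to\Trop_\sG(N')
\]
have a common linear model, compatible with all sign conditions on $\sF$
and~$\sG$.
\end{thm}

Note that $S'$ is the full fiber product, so no fiber of $\varphi$ is changed.
The proof needs one more lemma, in which $\partial$ is the derivative in $x_k$.

\begin{lem}\label{lem:normalize}
Let $V\subset K[x_1,\dots,x_k]$ be a finite-dimensional subspace whose nonzero
elements are quasi-monic, and let $f\in K[c]\otimes V$. There are a
modification $N'$ of $N$, with coordinates $c'$, and polynomials $r(c')$ and
$g_0(c',x),\dots,g_e(c',x)$, such that at every $c'\in N'$
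\begin{itemize}
\item[(a)] $f=rg_0$, and all $g_j$ are quasi-monic;
\item[(b)] $\partial g_j$ is a nonnegative multiple of $g_{j+1}$ for $j<e$, and
$\partial g_e=0$.
\end{itemize}
\end{lem}

\begin{proof}
Identify polynomials in $x$ with their coefficient vectors, and use the
euclidean norm and scalar product with values in $K$. Choose $e$ with
$\partial^{e+1}V=0$, and put $f_j(c)=\partial^jf(c,\cdot)$. Remove from $N$ the
relative boundaries of the closed sets $\{f_j=0\}$. This leaves a dense open
set $U$. On $U$ let $b_j=f_j/\|f_j\|$ where $f_j\ne0$, and let $b_j$ be the
constant polynomial $1$ elsewhere. These maps are continuous and bounded. Let
$N'$ be the closure of the graph of $(b_0,\dots,b_e)$. Let $g_j$ be the
polynomial whose coefficients are the coordinates $b_j$, and put
$r=\langle f_0,b_0\rangle$.

On the graph, each $g_j$ is $1$ or a unit vector of $\partial^jV$, and
\[
f=rg_0,\qquad\partial g_j=\|\partial g_j\|\,g_{j+1}\quad(j<e),\qquad
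\partial g_e=0 .
\]
These conditions are closed, so they hold on $N'$. The nonzero elements of
$\partial^jV$ are quasi-monic, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modification}]
We repeat the construction of Proposition~\ref{prop:tower}, modifying $N$ as we
go. Put $\sQ_n=\sE$. Suppose $\sQ_k$ is a finite family of polynomials in
$x_1,\dots,x_k$ and in the coordinates of the current modification. Apply
Nagata's substitution and choose $R_k$ as before. Lemma~\ref{lem:normalize} now
applies to every $f\in\sQ_k$. We apply it to these polynomials one after the
other, and obtain factors $r_f$ and chains. Let $\sH_k$ be the union of these
chains and the chains $(x_k\pm R_k,1)$. This is a regular Thom family, and it
remains one under later modifications and substitutions. Let $\sQ_{k-1}$
control it.

Let $N'$ be the last modification. By Lemma~\ref{lem:base} there is a family
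$\sG$ containing $\sE_N$, $\sQ_0$ and all the $r_f$ such that $(N',\sG)$ has a
linear model. Put $\sF_k=\sG\cup\sH_1\cup\dots\cup\sH_k$. Over $N'$, every
member of $\sQ_k$ is a product of members of $\sF_k$. Since $\sgn$ and $\tau$
are multiplicative, $\sF_{k-1}$ controls $\sH_k$, and $S'$ is a union of sign
cells of $\sF_n$.

We therefore have a regular tower over $(N',\sG)$. Apply
Proposition~\ref{prop:model} $n$ times and restrict to $S'$. This proves the
assertion for $\sF_n$. Finally put $\sF=\sF_n\cup\sE$. This only replaces the
tropicalization by the graph of a monomial map on it, and it leaves the sign
cells unchanged.
\end{proof}

\section{A Map without a Tropical Model}\label{sec:example}

Tropical maps need not be triangulable. For instance, the map
$(t,u)\mapsto(t,tu)$ on the unit square is monomial, but it is not equivalent
to a simplicial map. So the known non-triangulable maps do not by themselves
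show that Theorem~\ref{thm:modification} needs a modification. The following
does. We call a map \emph{piecewise monomial} if its graph is. By (B), every
$\varphi^{\trop}$ is such a map.

\begin{thm}\label{thm:example}
There is a compact semialgebraic surface $S\subset\R^4$, defined over $\Q$,
whose projection to the first two coordinates maps it onto a triangle $N$ and
is not topologically equivalent to any continuous piecewise monomial map.
\end{thm}

\begin{proof}
The polynomials
\[
f_0(u)=u,\qquad f_1(u)=u+u^2(1-u),\qquad f_2(u)=u+u^3(1-u)
\]
are increasing homeomorphisms of $[0,1]$. Put
\[
S=\bigcup_{i=0}^2\{(t,\ tu,\ f_i(u),\ it):0\le t,u\le1\},
\]
and let $\varphi$ be the projection to the first two coordinates. The fiber
over the origin is an arc $\Lambda$, which we identify with $[0,1]$ by the
third coordinate. The complement $S\smallsetminus\Lambda$ has three connected
components $S_0,S_1,S_2$, given by $t>0$. Letting $t$ tend to $0$, we find
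\begin{equation}\label{eq:graph}
\overline{\{(a,b)\in S_0\times S_i:\varphi(a)=\varphi(b)\}}\ \cap\
(\Lambda\times\Lambda)\ =\ \text{graph of }f_i .
\end{equation}

Suppose $\varphi$ is topologically equivalent to a piecewise monomial map, and
let $h$ be the homeomorphism of the sources. The structure $(\R,\cdot,<)$ is
o-minimal, so fibers, closures and connected components of its definable sets
are definable \cite{vdD}. Hence the arc $h(\Lambda)$ and the sets $h(S_i)$ are
piecewise monomial. By \eqref{eq:graph}, so are the homeomorphisms
$hf_ih^{-1}$ of $h(\Lambda)$.

By cell decomposition, some coordinate $w$ maps a punctured neighborhood of the
endpoint $h(0)$ in $h(\Lambda)$ homeomorphically onto an open interval that
does not contain $0$. In the parameter $\log|w|$, a piecewise monomial function
is piecewise affine with finitely many pieces. So the germs of the $hf_ih^{-1}$
at this end are affine. The group generated by the germs of $f_1$ and $f_2$ at
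$0$ therefore embeds in the affine group of the line, and its commutator
subgroup is abelian.

Say that an analytic germ $u+au^{p+1}+\cdots$ with $a\ne0$ and $p\ge1$ has
order $p$. The commutator of this germ with $u+bu^{q+1}+\cdots$ is
$u\pm(p-q)ab\,u^{p+q+1}+\cdots$. So germs of distinct orders $p$ and $q$ have a
commutator of order $p+q$. Now $f_1$ and $f_2$ have orders $1$ and $2$. Hence
$[f_1,f_2]$ and $[f_1,[f_1,f_2]]$ have orders $3$ and $4$, and they do not
commute. Both lie in the commutator subgroup, which is a contradiction.
\end{proof}

\end{document}
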